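\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.45cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\def\RR{\mathbb R}\def\EE{\mathbb E}\def\PP{\mathbb P}\def\BB{\mathbb B}\def\SS{\mathbb S}
\def\la{\lambda}\def\eps{\varepsilon}\def\dint{\textup{d}}
\def\conv{\operatorname{conv}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{\bfseries Gaussian polytopes: large deviations, spherical caps\\ and a freezing transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K_\la$ be the convex hull of a Poisson point process in $\RR^d$ whose intensity is $\la$ times the standard Gaussian measure. For every $d\ge3$ and every face number, we prove that the probability of falling below a fraction $x$ of the mean is $\la^{-J_d(x)+o(1)}$. If $d\ge4$, the exponent solves a covering problem for spherical caps, the conditioned polytope is a ball with finitely many spikes, and the vertex number satisfies a full large deviation principle. Dimension three is critical. There $J_3$ is convex and the model has a phase transition: the generating function of the vertex number is $\la^{-4+o(1)}$ exactly up to a critical value of its argument.
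\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

The typical behaviour of Gaussian polytopes in a fixed dimension is well understood. The mean face numbers were found by R\'enyi and Sulanke \cite{RS}, Affentranger and Schneider \cite{AS} and Baryshnikov and Vitale \cite{BaVi}. Hug and Reitzner \cite{HR} bounded the variances, B\'ar\'any and Vu \cite{BV} proved the central limit theorem, and Calka and Yukich \cite{CY} obtained variance asymptotics and scaling limits.

Less is known about atypical behaviour. Grote and Th\"ale \cite{GT} used cumulants to derive concentration inequalities and moderate deviation principles; see also \cite{Grote}. For a deviation of the vertex number comparable with its mean, they obtain the upper bound $\exp(-c(\log\la)^{(d-1)/(2d+10)})$. This leaves even the speed of large deviations open. The obstacle, which they point out, is that points far outside the typical hull destroy spatial localization.

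Two lines of work suggest different speeds. For well localized functionals of point processes, the speed is the number of local contributions \cite{SY,HJT,HW}, which here is $(\log\la)^{(d-1)/2}$. On the other hand, the recent preprint \cite{Clouds} proves a large deviation principle at logarithmic speed for rescaled samples and their convex hulls in the Hausdorff metric. By contraction, it governs continuous functionals such as the volume. It does not apply to face numbers.

We show how the two mechanisms compete. A distant point has polynomially small probability and hides all vertices in a spherical cap. A small cap of radius $\theta$ has cost of order $\theta^2$ and area of order $\theta^{d-1}$. So for $d\ge4$ a few large caps are the cheapest way to lose faces, while for $d=3$ all scales are comparable. We obtain
\begin{itemize}
\item[--] the lower large deviations of all face numbers for all $d\ge3$ (Theorem \ref{thm:lower}),
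\item[--] a large deviation principle for the vertex number for $d\ge4$ (Theorem \ref{thm:ldp}),
\item[--] the shape of a Gaussian polytope with too few faces for $d\ge4$ (Theorem \ref{thm:shape}),
\item[--] a freezing transition for $d=3$ (Theorem \ref{thm:freeze}).
\end{itemize}

Section \ref{sec:prelim} contains preliminaries. The key estimates are stated in Section \ref{sec:key}, and the theorems are deduced from them in Section \ref{sec:main}. The estimates are proved in Section \ref{sec:high} for $d\ge4$ and in Section \ref{sec:three} for $d=3$.

\subsection{Statement of the main results}

Fix $d\ge3$ and let $\gamma$ be the standard Gaussian measure on $\RR^d$. Let $K_\la$ be the convex hull of a Poisson point process with intensity measure $\la\gamma$, and let $f_j$ be its number of $j$-faces, $0\le j\le d-1$. Put $L:=\log\la$ and $N:=L^{(d-1)/2}$. By \cite{CY} there are constants $e_j\in(0,\infty)$ such that, as $\la\to\infty$,
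\begin{equation}\label{eq:known}
\EE f_j=(e_j+o(1))N\qquad\text{and}\qquad\operatorname{var}f_j=O(N).
\end{equation}

Write $\BB$ for the unit ball, $\SS$ for the unit sphere and $\sigma$ for the uniform probability measure on $\SS$. The \emph{cost} of an open spherical cap of angular radius $\theta<\pi/2$ is $\tan^2\theta$. For $d\ge4$ and $x\in[0,1]$ define
\begin{equation}\label{eq:J}
J_d(x):=\inf\Big\{\sum_i\tan^2\theta_i:\ \text{caps of radii }\theta_1,\theta_2,\dots\text{ cover a set of $\sigma$-measure at least }1-x\Big\}.
\end{equation}

\begin{thm}[Lower large deviations]\label{thm:lower}
For $j\in\{0,\dots,d-1\}$ and $x\in(0,1)$ one has
$$\lim_{\la\to\infty}\frac1{\log\la}\log\PP(f_j\le x\,\EE f_j)=-J_d(x)\in(-\infty,0),$$
where the function $J_d$ does not depend on $j$.
\begin{description}
\item[(i)] If $d\ge4$, then $J_d$ is given by \eqref{eq:J}.
\item[(ii)] If $d=3$, then $J_3$ is convex and $4-cx\le J_3(x)<4(1-x)$ with an absolute constant $c$.
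\end{description}
\end{thm}

For $d=3$ the right-hand side of \eqref{eq:J} equals $4(1-x)$. Thus the cap formula fails in that dimension, but becomes correct as $x\to0$.

\begin{thm}[Large deviation principle]\label{thm:ldp}
If $d\ge4$, then $f_0/\EE f_0$ satisfies a large deviation principle with speed $\log\la$. The rate function is good. It equals $J_d$ on $[0,1]$ and $\infty$ elsewhere.
\end{thm}

Let $\mathcal K$ be the space of non-empty compact convex sets with the Hausdorff metric $d_H$. Put $Z_\la:=K_\la/\sqrt{2L}$, or $Z_\la:=\{0\}$ if $K_\la$ is empty. For $K\in\mathcal K$ with support function $h_K$, define
$$I(K):=\sum_{v\in\operatorname{ext}K}(\|v\|^2-1)\quad\text{if }\BB\subseteq K,\qquad s(K):=\sigma\{u:h_K(u)=1\},$$
and set $I(K):=\infty$ if $\BB\not\subseteq K$. Let $\mathcal M_x$ be the set of minimizers of $I$ under the constraint $s\le x$. Finally, let $\alpha(t)$ be the $\sigma$-measure of a cap of cost $t$. For $d\ge4$, the ratio $\alpha(t)/t$ has a unique maximum point $t_d$.

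\begin{thm}[Conditional shape]\label{thm:shape}
Let $d\ge4$ and $x\in(0,1)$.
\begin{description}
\item[(i)] Conditionally on $f_j\le x\,\EE f_j$, the distance from $Z_\la$ to $\mathcal M_x$ tends to zero in probability. Each element of $\mathcal M_x$ is the convex hull of $\BB$ and finitely many points.
\item[(ii)] If $1-x\le\alpha(t_d)$, then $J_d(x)=\alpha^{-1}(1-x)$ and $\mathcal M_x=\{\conv(\BB\cup\{v\}):\|v\|^2=1+J_d(x)\}$.
\end{description}
\end{thm}

\begin{thm}[Freezing]\label{thm:freeze}
The limit $\Lambda(z):=\lim_{\la\to\infty}(\log\la)^{-1}\log\EE z^{f_0}$ exists for all $z\in(0,1]$.
\begin{description}
\item[(i)] If $d\ge4$, then $\Lambda(z)=-J_d(0)$ for all $z<1$.
\item[(ii)] If $d=3$, there is $z_c\in(0,1)$ such that $\Lambda(z)=-4$ for $z\le z_c$ and $\Lambda(z)>-4$ for $z>z_c$. In particular, $\Lambda$ is not analytic at $z_c$.
\end{description}
\end{thm}

\begin{remark}
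\begin{itemize}
\item[(i)] Suppose the $k$th cumulant of $f_j$ is at most $c^kN(k!)^p$ in absolute value for all $k\ge3$, where $p\ge1$. Then \cite[Lemma 4.2]{GT} gives $\PP(f_j\le\frac12\EE f_j)\le2\exp(-c'N^{1/p})$. Theorem \ref{thm:lower} therefore forces $p\ge(d-1)/2$. This confirms the suspicion in \cite{GT} that $p$ must depend on $d$.
\item[(ii)] We do not treat the plane, or upper tails beyond those in Theorem \ref{thm:ldp}. We do not know $J_3$ or $z_c$ explicitly.
\end{itemize}
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Constants $c,c_1,c_2,\dots$ are positive and depend only on $d$, unless the context says otherwise. They may change between occurrences. The parameter $\la$ is always sufficiently large. An event is \emph{negligible} if its probability decays faster than every power of $\la$.

\subsection{Outer points and their caps}

Put $M(r):=\la\gamma(\|x\|>r)/N$. Given $A\in[1,L^2]$, define $\rho$ by $M(\rho)=A$. Gaussian tail estimates give $\rho^2=2L+O(\log L)$. They also show that a half-space at distance $\rho$ from the origin has $\la\gamma$-measure of order $A$.

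A point $x$ of the process is \emph{outer} if $\|x\|>\rho$. We attach to it
$$t(x):=(\|x\|^2-\rho^2)/2,\qquad C_x:=\{u\in\SS:\ip ux>\rho\}.$$
The cap $C_x$ has cost $2t(x)/\rho^2$. The directions of the outer points are uniform and independent of the values $t(x)$, whose intensity is at most
\begin{equation}\label{eq:intensity}
AN(1+2t/\rho^2)^{(d-2)/2}e^{-t}\,\dint t.
\end{equation}
A cap lies in the convex cone spanned by its boundary. Hence
\begin{equation}\label{eq:nested}
C_x\subseteq C_y\quad\Longrightarrow\quad\ip ux\le\ip uy\ \text{ for all }u\in C_x.
\end{equation}

For $\|v\|>1$, the cap $C(v):=\{u\in\SS:\ip uv>1\}$ has cost $\|v\|^2-1$. If $0<\eta<\|v\|-1$, then
\begin{equation}\label{eq:mass}
\la\gamma\big(\sqrt{2L}\,(v+\eta\BB)\big)=\la^{1-(\|v\|-\eta)^2+o(1)}.
\end{equation}
To \emph{plant} distinct points $v_1,\dots,v_n\notin\BB$ means to fix a small $\eta$ and require that each ball $\sqrt{2L}(v_i+\eta\BB)$ contains exactly one point of the process. This event has probability at least $\la^{-\sum(\|v_i\|^2-1)}$, and it is independent of the process outside these balls.

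\subsection{Large deviations of the shape}

If $I(K)<\infty$, then $K=\conv(\BB\cup\{v_1,v_2,\dots\})$, where the $v_i$ are the extreme points outside $\BB$. In this case $s(K)=1-\sigma(\bigcup C(v_i))$. Hence, for $d\ge4$,
$$J_d(x)=\inf\{I(K):s(K)\le x\}.$$
The next lemma is the upper bound in the principle of \cite{Clouds}. We include the short argument for Poisson input.

\begin{lem}\label{lem:shape}
The level sets of $I$ are compact. For $r>1$ one has $\PP(Z_\la\not\subseteq r\BB)\le\la^{1-r^2+o(1)}$. For every $K\in\mathcal K$,
$$\lim_{\eta\to0}\limsup_{\la\to\infty}L^{-1}\log\PP(d_H(Z_\la,K)\le\eta)\le-I(K).$$
\end{lem}
\begin{proof}
The second claim is a first moment bound. If $\BB\not\subseteq K$, then all sets close to $K$ miss a fixed half-space that meets the interior of $\BB$. For $Z_\la$ this is a negligible event.

Otherwise, fix finitely many extreme points of $K$ outside $\BB$. Every convex set sufficiently close to $K$ has an extreme point near each of them. Together with \eqref{eq:mass} and independence, this gives the third claim. It also shows that $I$ is lower semi-continuous. The level sets are bounded, so they are compact.
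\end{proof}

\subsection{Two lemmas on caps}

\begin{lem}\label{lem:slice}
Let $d\ge4$ and $\kappa:=(d-3)/(d-1)$. Suppose $E$ lies in a cap with centre $w$ and radius $\theta\le\pi$, and that $\ip uw$ varies by at most $\eta$ on $E$. Then $\sigma(E)\le c\,\eta^\kappa\theta^2$.

Consequently, $s$ is lower semi-continuous on each level set of $I$.
\end{lem}
\begin{proof}
We have $\sigma(E)\le c\min\{\theta^{d-1},\eta\}\le c\theta^2\eta^\kappa$. Now let $I(K),I(K')\le T$ and $d_H(K,K')\le\eta$. Apply the bound to $\{h_K=1\}\cap C(v)$ for each extreme point $v\notin\BB$ of $K'$. Summing gives $s(K')\ge s(K)-cT\eta^\kappa$.
\end{proof}

\begin{lem}\label{lem:cover}
Let $E$ be $\SS$ or a closed cap, and suppose that countably many caps of total cost $T<\infty$ cover almost all of $E$. Then, for every $\eps>0$, finitely many caps of total cost at most $T+\eps$ cover $E$.
\end{lem}
\begin{proof}
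We may assume that the family is infinite, with radii $\theta_1\ge\theta_2\ge\dots$. Then $n\theta_n^2\to0$. Keep the first $n$ caps and increase their radii by $2\theta_n$. Choose a maximal $\theta_n$-separated set in the part of $E$ that is still uncovered.

The caps of radius $\theta_n/2$ around these points are disjoint and miss the first $n$ original caps. Hence there are at most $c\theta_n^{1-d}\sum_{i>n}\theta_i^{d-1}\le c\theta_n^{-2}\sum_{i>n}\theta_i^2$ of them. Caps of radius $2\theta_n$ around the same points complete the cover. The extra cost is $O(\sqrt n\,\theta_n+n\theta_n^2+\sum_{i>n}\theta_i^2)$, which tends to zero.
\end{proof}

If $d=3$, a cap $C$ has cost at least $4\sigma(C)$, and the ratio of the two tends to $1$ for small caps. By Vitali's covering theorem, the lemma then applies with $T=4\sigma(E)+\eps$. In particular, the right-hand side of \eqref{eq:J} is $4(1-x)$.

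Now cover $\SS$ by caps $C(v_1),\dots,C(v_n)$ and plant the $v_i$. The hull of the planted points contains $(1+\delta)\sqrt{2L}\,\BB$ for some $\delta>0$. With probability tending to one, it therefore contains all other points. Put $J_3(0):=4$. We conclude that for all $d\ge3$ and $\eps>0$ there is an $n$ with
\begin{equation}\label{eq:collapse}
\PP(f_0\le n)\ge\la^{-J_d(0)-\eps}.
\end{equation}

\section{The key estimates}\label{sec:key}

\begin{prop}[Dimensions four and higher]\label{prop:high}
Let $d\ge4$ and $\delta>0$.
\begin{description}
\item[(i)] For $K\in\mathcal K$ with $\BB\subseteq K$ and $\eta\in(0,1)$,
$$\limsup_{\la\to\infty}L^{-1}\log\PP\big(d_H(Z_\la,K)\le\eta,\ f_j\le(s(K)-\delta)\EE f_j\big)\le-c\,\delta\,\eta^{-\kappa}.$$
\item[(ii)] Suppose that finitely many caps of total cost $T$ leave a set of measure $x$ uncovered. Then $\PP(|f_j/\EE f_j-x|\le\delta)\ge\la^{-T-o(1)}$.
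\item[(iii)] The event $f_0\ge(1+\delta)\EE f_0$ is negligible.
\end{description}
\end{prop}

\begin{prop}[Dimension three]\label{prop:three}
Let $d=3$.
\begin{description}
\item[(i)] There is $z_0\in(0,1)$ such that $\EE z_0^{f_0}\le cL^3\la^{-4}$.
\item[(ii)] The limit $-\lim L^{-1}\log\PP(f_0\le xL)$ exists for all $x>0$. It is convex in $x$, and positive for $x<e_0$.
\item[(iii)] For all $z\in(0,1)$ one has $\liminf L^{-1}\log\EE z^{f_0}>e_0\log z$.
\end{description}
\end{prop}

\section{Proof of the main results}\label{sec:main}

\subsection{Dimensions four and higher}

\begin{proof}[Proof of Theorems \ref{thm:lower}(i) and \ref{thm:ldp}]
Let $\mathcal F\subseteq\mathcal K$ be closed and $x\ge0$. We claim that
\begin{equation}\label{eq:joint}
\limsup_{\la\to\infty}L^{-1}\log\PP(Z_\la\in\mathcal F,\ f_j\le x\,\EE f_j)\le-\inf\{I(K):K\in\mathcal F,\ s(K)\le x\}.
\end{equation}
By Lemma \ref{lem:shape} we may assume that $\mathcal F$ is compact. It then suffices to bound the probability for a small neighbourhood of each $K\in\mathcal F$. If $s(K)\le x$ or $I(K)=\infty$, use Lemma \ref{lem:shape}. Otherwise, Proposition \ref{prop:high}(i) makes the exponent as negative as we wish.

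For the lower bound, let $x\in(0,1)$ and take a nearly optimal family in \eqref{eq:J}. After adding one small cap, the uncovered measure is strictly less than $x$. The same holds for some finite subfamily, and Proposition \ref{prop:high}(ii) applies. Since $\alpha(t)\le ct$, we have $J_d(x)>0$. This proves Theorem \ref{thm:lower}(i).

By Lemmas \ref{lem:shape} and \ref{lem:slice}, finite infima in \eqref{eq:joint} are attained, and $J_d$ is lower semi-continuous. The upper bound in Theorem \ref{thm:ldp} follows from \eqref{eq:joint} and Proposition \ref{prop:high}(iii).

For the lower bound at $x\in[0,1]$, truncate a nearly optimal family. Shrink its caps, if necessary, until the uncovered measure is close to $x$. Then apply Proposition \ref{prop:high}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
Apply \eqref{eq:joint} to the set of all $K$ at distance at least $\eps$ from $\mathcal M_x$. The infimum is attained or infinite, so it exceeds $J_d(x)$. This gives the convergence in (i).

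Suppose that some $K\in\mathcal M_x$ has infinitely many caps, with radii $\theta_1\ge\theta_2\ge\dots$. By minimality they cover measure exactly $1-x$. Delete all but the first $n$. This saves the cost $\tau_n:=\sum_{i>n}\tan^2\theta_i$. The measure lost is at most $c\theta_n^{d-3}\tau_n=o(\tau_n/\sqrt n)$.

Now increase the remaining radii by $c_1\tau_n/\sqrt n$. For small $c_1$ this costs at most $\tau_n/2$. By the spherical isoperimetric inequality, it gains measure at least $c_2\tau_n/\sqrt n$. Here $c_1,c_2$ depend on $K$ but not on $n$. For large $n$ this contradicts minimality.

For (ii), note that $\alpha'(t)=c\,t^{(d-3)/2}(1+t)^{-d/2}$. So $\alpha$ is strictly convex up to $(d-3)/3$ and strictly concave afterwards. Hence $\alpha(t)/t$ increases strictly up to its unique maximum point $t_d$. Caps of total cost $T\le t_d$ thus cover measure at most $\alpha(T)$, with equality only for a single cap.
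\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:freeze}(i)]
The lower bound follows from \eqref{eq:collapse}. For the upper bound, use $\EE z^{f_0}\le\PP(f_0\le x\EE f_0)+z^{x\EE f_0}$. The last term decays faster than every power of $\la$, because $N/L\to\infty$. Finally, $J_d(x)\to J_d(0)$ as $x\to0$.
\end{proof}

\subsection{Dimension three}

\begin{proof}[Proof of Theorems \ref{thm:lower}(ii) and \ref{thm:freeze}(ii)]
Outside a negligible event, $K_\la$ is a simplicial $3$-polytope. Then $f_1=3f_0-6$ and $f_2=2f_0-4$, so it suffices to consider $j=0$.

By Proposition \ref{prop:three}(ii) and \eqref{eq:known}, the limit $J_3$ exists and is convex on $(0,\infty)$. It is positive on $(0,1)$ and vanishes on $[1,\infty)$. Proposition \ref{prop:three}(i) and Markov's inequality give $J_3(x)\ge4-cx$, while \eqref{eq:collapse} gives $J_3\le4$. Hence $J_3(0+)=4$, and $J_3(x)\le4(1-x)$ on $[0,1]$ by convexity.

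Splitting the range of $f_0/L$ into short intervals shows that
$$\Lambda(z)=\max_{0\le x\le1}\big(e_0x\log z-J_3(x)\big).$$
So $\Lambda$ is continuous and non-decreasing, with $\Lambda\ge-4$, $\Lambda(z_0)=-4$ and $\Lambda(1)=0$. This proves Theorem \ref{thm:freeze}(ii).

Finally, Proposition \ref{prop:three}(iii) at $z=e^{-4/e_0}$ shows that $J_3(x)<4(1-x)$ for some $x\in(0,1)$. By convexity, this holds for all $x\in(0,1)$.
\end{proof}

\section{Local estimates in dimensions four and higher}\label{sec:high}

In this section $d\ge4$ and $A=b:=L^{1/(8d^2)}$. An outer point is \emph{far} if $t(x)>b$, and a \emph{shell point} otherwise. Shell points have norm at most $\bar\rho:=(\rho^2+2b)^{1/2}$. Their caps have radius at most $\vartheta:=\arccos(\rho/\bar\rho)$, which is of order $\sqrt{b/L}$. By \eqref{eq:intensity}, the mean number of far points tends to zero and
\begin{equation}\label{eq:far}
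\EE\exp\Big(\frac12\sum_{y\text{ far}}t(y)\Big)\le2.
\end{equation}

Let $h^\circ$ be the support function of the points that are not far. If $b\le M(r)\le L^2$, then
\begin{equation}\label{eq:holes}
\PP\big(\min\nolimits_{\SS}h^\circ\le r\big)\le L^{c_1}e^{-c_2M(r)}.
\end{equation}
Indeed, take a net in $\SS$ of mesh $1/(2r\bar\rho)$. It suffices that, for each $u$ in the net, the set $\{x:\ip ux>r+1/r,\ \|x\|\le\bar\rho\}$ contains a point. Each of these sets has mass at least $cM(r)$.

Partition $\SS$ into $O(N)$ cells of diameter at most $\vartheta$, so that every cap of radius $20\vartheta$ meets $O(1)$ cells. Let $\mathcal G$ be the event that
\begin{itemize}
\item[--] there are no far points,
\item[--] $h^\circ>\rho$ everywhere,
\item[--] every cap of radius $2\vartheta$ contains the directions of at most $b^d$ shell points.
\end{itemize}
The mean number of shell points over a cell is $O(b^{(d+1)/2})$. Together with \eqref{eq:holes}, this gives $\PP(\mathcal G)\to1$.

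\subsection{A local face count}

Call a set $F$ of $j+1$ shell points \emph{regular} if there are $u\in\SS$ and $h>\rho$ with the following property: $\ip ux=h$ for $x\in F$, and $\ip uy<h$ for all other shell points $y$. Only shell points whose caps contain $u$ matter for this condition.

For a shell point $x$, let $\xi(x)$ be the number of regular sets containing $x$, divided by $j+1$. We reset $\xi(x)$ to zero if more than $b^d$ shell points have directions within $2\vartheta$ of that of $x$. For a Borel set $E\subseteq\SS$, let $X(E)$ be the sum of $\xi(x)$ over the shell points with direction in $E$.

Each cell contributes at most $b^{d^2}=L^{1/8}$ to $X(E)$. The cells can be split into $O(1)$ classes, within which the contributions are independent. Hoeffding's inequality and rotation invariance give, uniformly in $E$,
\begin{equation}\label{eq:hoeff}
\PP\big(|X(E)-\sigma(E)\,\EE X(\SS)|>\delta N\big)\le c_1\exp(-c_2\delta^2NL^{-1/4}).
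\end{equation}
Since $N\ge L^{3/2}$, this event is negligible. On $\mathcal G$ we have $X(\SS)=f_j$ almost surely. Comparing \eqref{eq:hoeff} with \eqref{eq:known} shows that $\EE X(\SS)=(1+o(1))\EE f_j$.

For a far point $y$, let $C_y^+$ be the cap $C_y$ with its radius increased by $\vartheta$. Suppose the direction of a shell point $x$ lies in none of the caps $C_y^+$. Then $C_x$ misses every $C_y$, so each regular set containing $x$ spans a $j$-face of $K_\la$.

\begin{proof}[Proof of Proposition \ref{prop:high}(i)]
Put $E:=\{h_K=1\}$ and $E':=E\setminus\bigcup_{y\text{ far}}C_y^+$. By the last observation, $f_j\ge X(E')$. The far points are independent of the shell points, so \eqref{eq:hoeff} applies to $E'$.

Suppose that $d_H(Z_\la,K)\le\eta$. For $u\in E\cap C_y^+$ we then have
$$\rho-\|y\|\vartheta<\ip uy\le(1+\eta)\sqrt{2L}.$$
So $\ip u{y/\|y\|}$ varies by at most $2\eta$ on this set. The radius of $C_y^+$ is at most twice that of $C_y$. Lemma \ref{lem:slice} therefore gives
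$$\sigma(E\setminus E')\le c\,\eta^\kappa L^{-1}\sum_{y\text{ far}}t(y).$$
By \eqref{eq:far}, the right-hand side exceeds $\delta/2$ with probability at most $2\la^{-c\delta\eta^{-\kappa}}$. If it does not, then $X(E')>(s(K)-\delta)\EE f_j$ outside a negligible event.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:high}(ii)]
Write the caps as $C(v_1),\dots,C(v_n)$ and plant the $v_i$. Call the planted points $y_i$, and let $E'$ be the complement of $\bigcup C_{y_i}^+$. If $\eta$ is small, then $|\sigma(E')-x|\le\delta/2$. With probability tending to one, the remaining process satisfies $\mathcal G$. On this event, we sort the shell points by their directions.

If the direction lies in $E'$, the $j$-faces through the point are exactly the regular sets containing it.

If the direction lies in some $C_{y_i}$ at distance more than $2\vartheta$ from its boundary, the point is not a vertex. Indeed, let $\theta$ be the radius of $C_{y_i}$, which is bounded away from zero. Every $u$ in the cap of the shell point satisfies $\ip u{y_i}\ge\rho\cos(\theta-\vartheta)/\cos\theta>\bar\rho$.

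All other directions lie within $2\vartheta$ of the boundary of some $C_{y_i}$. There are $O(\vartheta^{2-d}b^d)$ such shell points, and each lies in at most $(b^d+n)^j$ faces of dimension $j$. These faces, together with those spanned by planted points alone, number $O(L^{(d-2)/2+1/8})=o(N)$.

Thus $f_j=X(E')+o(N)$, and \eqref{eq:hoeff} completes the proof.
\end{proof}

\subsection{The upper tail of the vertex number}

\begin{proof}[Proof of Proposition \ref{prop:high}(iii)]
Define $\rho_*$ by $M(\rho_*)=L^{5/4}$, so that $\rho^2-\rho_*^2=O(\log L)$. Let $V$ count the points $x$ that are not far and satisfy $\ip ux=h^\circ(u)>\rho_*$ for some $u\in\SS$. On $\mathcal G$ we have $V=f_0$ almost surely. By \eqref{eq:far} and \eqref{eq:holes}, we have $f_0\le V+\frac\delta2\EE f_0$ outside a negligible event.

The contribution $V_\Omega$ of a cell $\Omega$ depends only on points with directions within $4\vartheta$ of $\Omega$. Given $w\ge b^d$, choose $r$ with $M(r)=\min\{w/b^{d-1},L^{5/4}\}$. If $r=\rho_*$, all counted points have norm greater than $r$. Otherwise this holds outside the event in \eqref{eq:holes}.

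The number of points over $\Omega$ with norm greater than $r$ is Poisson, with mean at most $cb^{(d-1)/2}M(r)\le w/10$. Hence $\PP(V_\Omega>w)\le\exp(-cw/b^{d-1})$ for $w\ge b^d$.

Bernstein's inequality, applied in $O(1)$ independent classes, now shows that $|V-\EE V|>\eps N$ is negligible for every $\eps>0$. Since $V=f_0$ on $\mathcal G$, it follows as before that $\EE V=(1+o(1))\EE f_0$. This proves the claim.
\end{proof}

\section{The critical dimension}\label{sec:three}

Now $d=3$, and $A\ge12$ is a constant. Let $Q$ be the convex hull of $\rho\BB$ and the outer points. An outer point $x$, or its cap, is \emph{extreme} if $x$ is an extreme point of $Q$. This means that, for some $u\in C_x$, the value $\ip ux$ exceeds $\ip uy$ for all other outer points $y$. Let $m$ be the number of extreme caps and put $D:=\la\gamma(\RR^3\setminus Q)$. Clearly $m\le f_0$.

We use the likelihood formula for a Poisson hull; compare \cite{BR}. By the multivariate Mecke formula, the set of extreme outer points has law
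\begin{equation}\label{eq:mecke}
\frac1{k!}\,\mathbf 1(x_1,\dots,x_k\text{ are all extreme})\,e^{-D}\prod_{i=1}^k\la\gamma(\dint x_i),\qquad k\ge0.
\end{equation}
Given this set, the other points form a Poisson process in $Q$. Also $\EE D=\EE m$. Replacing $\la$ by $\la/2$ in \eqref{eq:mecke}, with $\rho$ unchanged, gives
\begin{equation}\label{eq:tilt}
\EE\big[2^{-m}e^{D/2}\big]=1.
\end{equation}

We draw all caps on the sphere $\Sigma:=\rho\SS$ and write $|\cdot|$ for area. A cap $C$ of angular radius $\theta$ has geodesic radius $r=\rho\theta$. Put $a:=|C|/(2\pi)=\rho^2(1-\cos\theta)$. Then
$$\frac{\dint t}{\dint a}=\sec^3\theta,\qquad t-a-\frac{a^2}{\rho^2}\ge\rho^2\max\Big\{0,\frac{\sec^2\theta-5}2\Big\}.$$
By \eqref{eq:intensity}, the pairs $(u,a)$, where $u\in\Sigma$ is the centre, therefore have intensity at most
\begin{equation}\label{eq:capint}
cA\,e^{-a-a^2/\rho^2}\,\dint u\,\dint a.
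\end{equation}

\subsection{The frozen phase}

Consider caps $C_1,\dots,C_k$ on $\Sigma$, all smaller than a hemisphere. Define
$$\nu:=\sum_i\mathbf 1_{C_i},\quad U:=\{\nu=0\},\quad\Theta:=\int_\Sigma(\nu-1)_+,\quad W:=\Theta+|U|+\sum_i\frac{a_i^2}{\rho^2}.$$
Thus $W$ measures how far the caps are from tiling the sphere. The next lemma says that such a failure is unavoidable along their boundaries. It supplies the surface tension for an argument of Peierls type.

\begin{lem}\label{lem:tension}
One has $\sum_ir_i\le c\,(W+k)$.
\end{lem}
\begin{proof}
Order the caps by decreasing radius. Let $C_i^*$ be the concentric cap of radius $5r_i$. Call $i$ \emph{good} if $1\le r_i\le\rho/100$ and $\int_{C_i^*}\nu\le2|C_i^*|$.

We first bound the area of the other caps. Those with $r_i<1$ have total area at most $\pi k$. Those with $r_i>\rho/100$ satisfy $|C_i|\le ca_i^2/\rho^2$. The rest satisfy $\int_{C_i^*}(\nu-1)_+>|C_i^*|$. By Vitali's covering lemma their union has area at most $c\Theta$, so the sum of their areas is at most $(c+1)\Theta$.

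Hence the areas of the caps that are not good sum to at most $c(W+k)$, and so do their radii. From now on all indices are good. We have
$$\sum_i|C_i|\ge|\Sigma|-c(W+k).$$
Let $C_i'$ be $C_i$ with its radius increased by $1$. Then $|C_i'|\ge|C_i|+cr_i$, and Bonferroni's inequality gives
\begin{equation}\label{eq:bonf}
\sum_ir_i\le c\Big(W+k+\sum_{i<j}|C_i'\cap C_j'|\Big).
\end{equation}

If $i<j$ and $C_i'$ meets $C_j'$, then $C_i\cap C_j^*$ contains a cap of radius $r_j$. Since $j$ is good, at most $50$ indices $i$ have this property for each $j$. In particular,
$$\sum_{i<j}|C_i\cap C_j|\le50\sum_j\Big|C_j\cap\bigcup_{i<j}C_i\Big|\le50\,\Theta.$$

Take two caps with radii $r\le r'\le\rho/50$ whose centres are at distance $r+r'-\delta$. Their intersection has area of order $r^{1/2}\min\{\delta_+,r\}^{3/2}$. Passing from $C_i,C_j$ to $C_i',C_j'$ increases $\delta$ by $2$. Hence
$$|C_i'\cap C_j'|\le c\,(|C_i\cap C_j|+\sqrt{r_j}).$$
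So \eqref{eq:bonf} becomes $\sum r_i\le c(W+k+\sum\sqrt{r_i})$. Using $\sqrt r\le\eps r+1/\eps$ with small $\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}(i)]
Take $A=12$. The rays from $U$ pointing away from the origin lie outside $Q$. Hence $D\ge12L|U|/|\Sigma|\ge|U|/\pi$. Moreover, $\sum a_i=2\rho^2+(\Theta-|U|)/(2\pi)$. From \eqref{eq:mecke} and \eqref{eq:capint} we obtain
\begin{equation}\label{eq:partition}
\EE z^{f_0}\le\EE z^m\le e^{-2\rho^2}\sum_{k\ge0}\frac{(cz)^k}{k!}\int e^{-W/(2\pi)}\prod_{i=1}^k\dint u_i\,\dint a_i.
\end{equation}
By \eqref{eq:nested}, the integral may be restricted to families in which no cap contains another. Since $e^{-2\rho^2}=O(L^2\la^{-4})$, it remains to show that the sum is $O(L)$ for small $z$.

Let $\Gamma$ be the union of $U$, the boundary circles of the caps, and one radius of each cap. We claim that $\Gamma$ is connected. Two caps that meet and are not nested have intersecting circles. So the circles of each component of $\bigcup C_i$ form a connected set, which contains the boundary of that component. A splitting of $\Gamma$ into two disjoint non-empty closed sets would therefore extend to a splitting of $\Sigma$, which is impossible.

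Fix $\ell\ge1$, and divide $\Sigma$ into the Voronoi cells of a maximal $\ell$-separated set. There are $O(L)$ cells. Each has area of order $\ell^2$ and a bounded number of neighbours. The cells that meet $\Gamma$ form a connected set; let $g$ be their number. Each of them lies in $U$ or meets a circle or a radius. Thus
$$g\le c\Big(\frac{|U|}{\ell^2}+\sum_i\Big(1+\frac{r_i}\ell\Big)\Big).$$
By Lemma \ref{lem:tension}, $\ell g+\sum r_i\le c(W+\ell k)$. Therefore
$$e^{-W/(2\pi)}\le e^{\ell k}\exp\Big(-c_1\ell g-c_1\sum_ir_i\Big).$$

There are at most $cL\,c_2^g$ connected sets of $g$ cells. Once this set is given, every centre $u_i$ lies in a region of area at most $cg\ell^2$. Also, $\int e^{-c_1r}\,\dint a$ is bounded. So the sum in \eqref{eq:partition} is at most
$$cL\sum_{g\ge1}\exp\big(g\,(\log c_2-c_1\ell+c_3z\ell^2e^\ell)\big),$$
with constants that do not depend on $\ell$. Choose first $\ell$ large and then $z$ small.
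\end{proof}

\subsection{Existence of the rate function}

We first show that, for large $A$, the variable $m$ can replace $f_0$.

\begin{lem}\label{lem:fill}
One has $\EE[f_0-m\mid Q]\le\eps_A(D+L)$, where $\eps_A\to0$ as $A\to\infty$.
\end{lem}
\begin{proof}
By the Mecke formula, the left-hand side equals $\EE[\la\gamma(Q\setminus K_\la)\mid Q]$. Put $\eta:=A^{-1/4}$ and $\tau:=1-\eta/\rho^2$. Integration along rays gives $\la\gamma(Q\setminus\tau Q)\le c\eta D+o(1)$.

Let $h$ be the support function of the points in $\rho\BB$, which are independent of $Q$. If $y\in\tau Q\setminus K_\la$, there is $u\in\SS$ with $h_{K_\la}(u)<\ip uy\le\tau h_Q(u)$. This forces $h_Q(u)=\rho$. So $y$ belongs to
$$\mathcal H:=\{y:\ h(u)<\min\{\tau\rho,\ip uy\}\text{ for some }u\in\SS\}.$$

Divide $\SS$ into $O(L/\eta)$ cells $\Omega$ of diameter at most $\sqrt\eta/(2\rho)$. Fix $u_0\in\Omega$ and put $\Delta_\Omega:=\sup_{u\in\Omega}\rho(\rho-h(u))$. Let $\eta\le w\le\rho^2$. A point of the process in $\{x\in\rho\BB:\ip{u_0}x\ge\rho-w/(4\rho)\}$ guarantees that $\Delta_\Omega\le w$. This set has mass at least $cAw^2$. Hence $\PP(\Delta_\Omega>w)\le e^{-cAw^2}$.

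The cell $\Omega$ contributes to $\mathcal H$ only if $\Delta_\Omega>\eta$. Its contribution lies in
$$\{y:\ \ip{u_0}y_+>\rho-(\Delta_\Omega+\|y^\perp\|)/\rho\},$$
where $y^\perp$ is the component of $y$ orthogonal to $u_0$. By the Gaussian tail estimate, this set has mass at most $\min\{\la,cAe^{2\Delta_\Omega}\}$. Summing over the cells gives, for large $A$,
$$\EE\,\la\gamma(\mathcal H)\le c_1A^{5/4}e^{-c_2\sqrt A}L+o(1).\qedhere$$
\end{proof}

For fixed $A$ and $x>0$, put
$$G(x):=-\limsup_{\la\to\infty}L^{-1}\log\PP(m\le xL),$$
and define $\overline G(x)$ in the same way with $\liminf$. By \eqref{eq:collapse}, $0\le G\le\overline G\le4$. In particular, events of probability $O(\la^{-5})$ can be ignored.

\begin{lem}\label{lem:blocks}
One has $G=\overline G$, and this function is convex. It is positive at $x$ if $x<\liminf\EE m/L$.
\end{lem}
\begin{proof}
\emph{Boxes.} Fix $R,\ell>0$. A \emph{box} is the image of a centred square of side $\ell$ under an exponential map of $\Sigma$. The sphere, or any zone bounded by circles of fixed latitude, can be packed with boxes up to area $o(L)$. The \emph{configuration} of a box consists of the caps of radius at most $R$ with centre in the box. Let $Y$ be the number of caps that are extreme within this configuration.

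The law of $Y$ converges as $\la\to\infty$. To see this, let $w$ and $v$ be the exponential coordinates of $\rho u$ and of the centre of $C_x$. Uniformly on bounded sets,
$$\rho(\ip ux-\rho)=t(x)-\|w-v\|^2/2+o(1).$$
The intensity of $(v,t)$ converges to $(A/8\pi)e^{-t}\,\dint v\,\dint t$. In the limit, being extreme or not is almost surely stable under small perturbations, because for each cap only one value of $t$ is borderline.

The variable $Y$ is dominated by a Poisson variable with bounded mean, so its moment generating function converges as well. Let $Y_1,Y_2,\dots$ be independent copies. By the G\"artner--Ellis theorem \cite{DZ}, the limit
$$\Psi(\beta,y):=-\lim_{\la\to\infty}L^{-1}\log\PP\big(Y_1+\dots+Y_{\lfloor8\pi\beta L/\ell^2\rfloor}\le yL\big)$$
exists for $\beta\ge0$ and $y>0$. It is positively homogeneous in $(\beta,y)$. Here $\beta$ represents the fraction of the sphere filled with boxes.

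\emph{Upper bound.} Fix $\eps>0$. By \eqref{eq:capint} there is $H=H(A)$ such that $\sum a\le HL$, summed over all caps, outside an event of probability $\la^{-5}$. Choose $\eps'>0$ so small that any given set of area $\eps'L$ contains more than $\eps L$ centres with probability at most $\la^{-5}$.

Next choose a large integer $n$ and scales $R_1\ll\ell_1\ll R_2\ll\dots\ll R_{n+1}$. All of these depend only on $A$ and $\eps$. For some $k\le n$, the caps with radius in $(R_k,R_{k+1}]$ satisfy $\sum a\le HL/n$. Call these caps \emph{medium}, and call the others \emph{small} or \emph{large}. Pack $\Sigma$ with boxes with parameters $(R_k,\ell_k)$, and write $\Psi_k$ for the corresponding function.

Consider the set of points within $2R_k$ of the boundary of a box, or within $R_k$ of a medium cap. It has area at most $c(R_k/\ell_k+H/n)L\le\eps'L$, and it is independent of the small caps. So we may assume that it contains at most $\eps L$ centres of small caps.

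Call a box \emph{free} if its distance from every large cap exceeds $R_k$. Take a cap that is extreme in the configuration of a free box, with centre outside the set just described. It meets no cap outside that configuration, so it is extreme. Hence
$$\sum_{\text{free boxes}}Y\le m+\eps L.$$

Suppose the free boxes fill a fraction between $\beta$ and $\beta+\eps$ of $\Sigma$. Since $\ell_k\ll R_{k+1}$, the large caps then satisfy $\sum a\ge(4(1-\beta)-c\eps)L$. By \eqref{eq:capint}, $\EE\exp((1-\eps)\sum_{\rm large}a)\le e^{\eps L}$ if $R_1$ is large. So this event has probability at most $\la^{-4(1-\beta)+c\eps}$.

The variables $Y$ are independent of the large caps. Summing over $k$ and over a grid of values $\beta$, we find $k$ and $\beta\in[0,1]$ with
\begin{equation}\label{eq:blockupper}
G(x)\ge4(1-\beta)+\Psi_k(\beta,x+\eps)-c\eps.
\end{equation}

\emph{Lower bound.} Let $(k,\beta)$ and $(k',\beta')$ satisfy \eqref{eq:blockupper} for $x$ and $x'$, and let $p\in(0,1)$. Divide the sphere into two zones of measures $p\beta$ and $(1-p)\beta'$, and a remaining closed cap $E$, which may be empty or the whole sphere. Pack the zones with boxes of types $k$ and $k'$. Require that their sums of $Y$ are at most $p(x+\eps)L$ and $(1-p)(x'+\eps)L$.

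By Lemma \ref{lem:cover}, we can plant finitely many points whose caps cover $E$ at cost $4\sigma(E)+\eps$. Then no cap of radius at most $R_1$ that lies inside $E$ is extreme. Apart from these caps and the box configurations, there are at most $\eps L$ further caps with probability tending to one, provided $R_1$ is large.

Removing caps cannot destroy the extremality of those that remain. Hence $m\le(px+(1-p)x'+2\eps)L$. The requirements concern disjoint parts of the process, so \eqref{eq:blockupper} gives
$$\overline G\big(px+(1-p)x'+2\eps\big)\le p\,G(x)+(1-p)\,G(x')+c\eps.$$
Taking $x=x'$ shows that $G$ and $\overline G$ have the same right limits. The general case shows that this common right-continuous version is convex, and hence continuous on $(0,\infty)$. By monotonicity, it coincides with both functions.

\emph{Positivity.} Use a single pair of large scales $R\ll\ell$, and treat all caps of radius greater than $R$ as medium. By \eqref{eq:capint}, for $R$ large the exceptional set above has area at most $\eps'L$ outside an event of probability $e^{-\delta L}$, for some $\delta>0$. Thus $m\ge\sum Y-\eps L$, again up to probability exponentially small in $L$.

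On the other hand, $m$ is at most $\sum Y$ plus the number of caps in no box configuration. So $\EE\sum Y\ge\EE m-\eps L$. Chernoff's bound for $\sum Y$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:three}(ii)]
Write $G_A$ for the function in Lemma \ref{lem:blocks}, and fix $0<\eps<x$. By \eqref{eq:tilt},
$$\PP\big(m\le xL,\ D>(10+2x)L\big)\le\la^{-5}.$$
For large $A$, Lemma \ref{lem:fill} and Markov's inequality therefore give
$$\tfrac12\big(\PP(m\le(x-\eps)L)-\la^{-5}\big)\le\PP(f_0\le xL)\le\PP(m\le xL).$$
So all limit points of $-L^{-1}\log\PP(f_0\le xL)$ lie between $G_A(x)$ and $G_A(x-\eps)$. As $G_A$ is convex with values in $[0,4]$, these two numbers differ by at most $4\eps/(x-\eps)$.

Hence the limit exists. It equals $\lim_{A\to\infty}G_A(x)$, so it is convex. Finally, Lemma \ref{lem:fill} and $\EE D=\EE m$ show that $\liminf\EE m/L\to e_0$ as $A\to\infty$. Positivity for $x<e_0$ now follows from Lemma \ref{lem:blocks}.
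\end{proof}

\subsection{Local changes are cheaper near the mean}

\begin{proof}[Proof of Proposition \ref{prop:three}(iii)]
Let $\phi$ and $\bar\Phi$ be the standard normal density and tail function. By the Blaschke--Petkantschin formula, the mean number of facets whose support value is at most $\rho$ equals
$$c\la^3\int_{-\infty}^\rho\phi(h)^3e^{-\la\bar\Phi(h)}\,\dint h\le c_1L\int_{c_2A}^\infty w^2e^{-w}\,\dint w.$$
Choose $A$ large and then $T_0$ large. On average, at least $e_0L/2$ vertices $x$ then satisfy $t(x)\le T_0$ and lie on no such facet. All outer unit normals of $K_\la$ at such a vertex lie in $C_x$. By \eqref{eq:nested}, adding a point $y$ with $C_x\subseteq C_y$ destroys this vertex.

For large $T$, let $\mu L$ be the mass of the layer $\{T<t\le T+1\}$. Here $\mu$ is of order $Ae^{-T}$. Multiply the intensity on this layer by $1+\eps$, that is, add an independent Poisson process with $\eps\mu L$ points on average. For small $\eps$, each vertex of the above kind is destroyed with probability at least $c\eps\mu T$. If $T$ is large enough, the mean of $f_0$ thus decreases by at least $\eps\mu L$.

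The relative entropy of the new process with respect to the old one is at most $\eps^2\mu L$. The Gibbs variational inequality gives
$$\log\EE z^{f_0}\ge(\EE f_0)\log z+\eps\mu L\big(\log(1/z)-\eps\big).$$
Choosing $\eps<\log(1/z)$ proves the claim.
\end{proof}

\end{document}
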